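# Chern–Ricci forms of adjoint orbits via two Killing forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Della Vedova and Gatti, which provides five families of adjoint orbits of classical Lie groups whose Chern–Ricci form is a multiple of the symplectic form. All five families, with their constants, come from one identity involving the Killing forms of the Lie algebra and of a maximal compact subalgebra. No root data are used.

## 1. Introduction

This note concerns the equation $\rho=\lambda\omega$ on adjoint orbits. Let $G$ be a non-compact real simple Lie group with Lie algebra $\mathfrak g$, and let $v\in\mathfrak g$ have compact stabilizer $V$. The orbit $G/V$ carries the Kirillov–Kostant–Souriau form $\omega$ and a canonical homogeneous compatible almost complex structure $J$, whose Chern–Ricci form we denote by $\rho$. Throughout, the kernel of $\operatorname{Ad}$ is assumed to be finite, since otherwise no stabilizer is compact.

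For which $v$ is $\rho$ a multiple of $\omega$, and what is the factor? Della Vedova and Gatti found the following families [DG, Theorem 1.1].

**Theorem 1.1.** *Let $G$ be a non-compact real simple Lie group whose Lie algebra $\mathfrak g$ appears in the table below. Then $G$ has an adjoint orbit $(G/V,\omega,J)$, with $V$ compact, satisfying $\rho=\lambda\omega$, where $\lambda$ and the Lie algebra $\mathfrak v$ of $V$ are as indicated.*

| $\mathfrak g$ | $\mathfrak v$ | $\lambda$ | |
|---|---|---|---|
| $\mathfrak{su}(p,q)$ | $\mathfrak{su}(p)\oplus\mathfrak{su}(q)\oplus\mathbf R$ | $-1$ | $p,q\ge1$ |
| $\mathfrak{so}^*(2\ell)$ | $\mathfrak{su}(\ell)\oplus\mathbf R$ | $-1$ | $\ell\ge4$ |
| $\mathfrak{sp}(\ell,\mathbf R)$ | $\mathfrak{su}(\ell)\oplus\mathbf R$ | $-1$ | $\ell\ge3$ |
| $\mathfrak{so}(2p,q)$ | $\mathfrak{su}(p)\oplus\mathfrak{so}(q)\oplus\mathbf R$ | $p-q-1$ | $p,q\ge1$ |
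| $\mathfrak{sp}(p,q)$ | $\mathfrak{su}(p)\oplus\mathfrak{sp}(q)\oplus\mathbf R$ | $p-2q+1$ | $p,q\ge1$ |

The idea of our proof is the following. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition. In each row there is an evident $v\in\mathfrak k$ such that $\operatorname{ad}v$ is a complex structure on $\mathfrak p$. Then $J$ equals $\operatorname{ad}v$ along $\mathfrak p$ and $-\frac12\operatorname{ad}v$ in the remaining directions. The trace defining $\rho$ is therefore a combination of the Killing forms $B$ of $\mathfrak g$ and $B_{\mathfrak k}$ of $\mathfrak k$:

$$\rho(x,y)=\tfrac32\,B_{\mathfrak k}(v,[x,y]_{\mathfrak v})-B(v,[x,y]).\tag{1}$$

The table is read off from this identity.

Earlier arguments are of two kinds. The first kind uses roots. The proof in [DG] takes a formula for $\rho$ from [D] and writes it as a signed sum of roots. It then gets proportionality from Weyl reflections, the stabilizer from a Vogan diagram, and $\lambda$ from a further calculation; Gatti [G] develops this combinatorics type by type. Alekseevsky and Podestà [AP, §4.2], also using roots, observe that proportionality is automatic when $\mathfrak v$ has one-dimensional centre. That observation leaves $\lambda$ to be computed, and it does not apply to $\mathfrak{so}(2p,2)$, where the centre of $\mathfrak v$ has dimension two.

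The second kind works on particular spaces. For $\mathfrak{so}(2p,1)$ the first Chern class was found by Fine and Panov [FP] and the Chern–Ricci form by Pook [P]. The whole row $\mathfrak{so}(2p,q)$ is, up to scale, [D, Theorem 5]. Cahen, Gutt, Hayyani and Raouyane [CGHR] treat closely related 4-symmetric spaces by computing the Chern connection and its curvature on block matrices.

Identity (1) gives proportionality and the constant at the same time, in every row, without roots, bases or an explicit connection. This identity and its use are the contribution of the note; the other ingredients are known and are credited where they appear. From the literature we use only textbook facts on Cartan decompositions and classical Lie algebras. The computer-generated tables in the appendix of [DG] are a separate result, which we do not discuss.

In Section 2 we decompose $\mathfrak g$ under $\operatorname{ad}v$. In Section 3 we write down $J$. In Section 4 we prove (1), and in Section 5 we deduce Theorem 1.1.

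## 2. The orbits and a splitting of $\mathfrak g$

Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The two summands are $B$-orthogonal, and $B$ is negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$. Moreover $\mathfrak k=[\mathfrak p,\mathfrak p]$, because $[\mathfrak p,\mathfrak p]\oplus\mathfrak p$ is a non-zero ideal. This is our only use of simplicity rather than semisimplicity, so $\mathfrak{so}(2,2)\cong\mathfrak{sl}(2,\mathbf R)\oplus\mathfrak{sl}(2,\mathbf R)$ is allowed as well.

Let $v\in\mathfrak k$ and put $D=\operatorname{ad}v$. Until the end of Section 4 we assume that

$$D^2=-1\quad\text{on }\mathfrak p.\tag{2}$$

Such elements are familiar from the twistor theory of symmetric spaces [B, BR]. The stabilizer $V$ of $v$ has Lie algebra $\mathfrak v=\ker D$. Put $\mathfrak n=\ker(D^2+4)$.

**Lemma 2.1.** *One has $\mathfrak k=\mathfrak v\oplus\mathfrak n$. The splitting $\mathfrak g=\mathfrak v\oplus\mathfrak n\oplus\mathfrak p$ is $B$-orthogonal and $\operatorname{Ad}(V)$-invariant, and $V$ is compact.*

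*Proof.* The complexification of $\mathfrak p$ is spanned by eigenvectors of $D$ with eigenvalues $\pm i$. Since $D$ is a derivation, the complexification of $\mathfrak k=[\mathfrak p,\mathfrak p]$ is spanned by eigenvectors with eigenvalues in $\{0,\pm2i\}$. This proves the first claim.

The three summands are the eigenspaces of $D^2$, which is $B$-symmetric and commutes with $\operatorname{Ad}(V)$. Hence they are orthogonal and invariant. In particular $\operatorname{Ad}(V)$ preserves the scalar product $(-B|_{\mathfrak k})\oplus B|_{\mathfrak p}$. It is also closed in $GL(\mathfrak g)$, since $\operatorname{Ad}(G)$ is an open, hence closed, subgroup of $\operatorname{Aut}(\mathfrak g)$. Thus $\operatorname{Ad}(V)$ is compact, and so is $V$. ∎

Set
$$\mathfrak m=\mathfrak n\oplus\mathfrak p=[v,\mathfrak g],$$
and write $x_{\mathfrak v}$ for the component of $x\in\mathfrak g$ in $\mathfrak v$. Let $x^*$ be the vector field on $G/V$ generated by $\exp(tx)$, so that $[x^*,y^*]=-[x,y]^*$. Evaluating these fields at the identity coset $e$ identifies $\mathfrak m$ with the tangent space there. The form $\omega$ is the invariant two-form whose value at $e$ is

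$$\sigma(x,y)=B(v,[x,y])=-B(x,Dy).$$

## 3. The almost complex structure

Following the description in [D, §4.2], define an endomorphism $H$ of $\mathfrak m$ by

$$H=-\tfrac12D\ \text{ on }\mathfrak n,\qquad H=D\ \text{ on }\mathfrak p.\tag{3}$$

The next statement shows that $H$ gives the canonical structure $J$ of [DG]. The uniqueness holds for all orbits with compact stabilizer [AP, Theorem 1.1], and in our case it can be seen directly.

**Proposition 3.1.** *The endomorphism $H$ induces a homogeneous almost complex structure $J$ on $G/V$ compatible with $\omega$, and there is no other such structure.*

*Proof.* Clearly $H^2=-1$ and $H$ commutes with $\operatorname{Ad}(V)$. The form $\sigma(x,Hy)=-B(x,DHy)$ equals $(-2B|_{\mathfrak n})\oplus B|_{\mathfrak p}$, which is symmetric and positive definite. Hence $J$ is compatible with $\omega$.

Let $H'$ be the value at $e$ of any homogeneous compatible structure. It commutes with $D$, since $v\in\mathfrak v$. So it preserves $\mathfrak n$ and $\mathfrak p$ and commutes with $H$, whence $(H+H')(H-H')=0$. But $H+H'$ is injective, because $\sigma(x,(H+H')x)>0$ for $x\neq0$. Therefore $H'=H$. ∎

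## 4. The Chern–Ricci form

Our conventions are those of [D, DG]. The Chern connection $\nabla$ is the unique connection with $\nabla\omega=0$ and $\nabla J=0$ whose torsion is the Nijenhuis tensor of $J$. Its curvature and the Chern–Ricci form are

$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \rho(X,Y)=\operatorname{tr}\big(JR(X,Y)\big),$$

where the trace is real. All we need about $\nabla$ is that it preserves $J$ and, being unique, is $G$-invariant. For $x,y\in\mathfrak g$ we abbreviate $\rho_e(x^*,y^*)$ to $\rho(x,y)$.

The following lemma is a special case of a formula in [D]. We prove it with Kostant's operators [KN, Chapter VI, §2], discarding a commutator under the trace as in [AP, §3].

**Lemma 4.1.** *For all $x,y\in\mathfrak g$ one has $\rho(x,y)=-\operatorname{tr}_{\mathfrak m}\big(H\operatorname{ad}([x,y]_{\mathfrak v})\big)$.*

*Proof.* Let $L$ denote the Lie derivative. The operator $A_x=L_{x^*}-\nabla_{x^*}$ on vector fields is linear over functions, so it is an endomorphism of the tangent bundle. It commutes with $J$, since both its terms do. Invariance of $\nabla$ gives $[L_{x^*},\nabla_Y]=\nabla_{[x^*,Y]}$ for every vector field $Y$. Therefore

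$$[A_x,A_y]=L_{[x^*,y^*]}-2\nabla_{[x^*,y^*]}+[\nabla_{x^*},\nabla_{y^*}]=R(x^*,y^*)-A_{[x,y]}.$$

Since $J[A_x,A_y]=[JA_x,A_y]$ has trace zero, we get

$$\rho(x,y)=\chi([x,y]),\qquad\text{where }\chi(z)=\operatorname{tr}(JA_z)_e .$$

It remains to compute the linear form $\chi$. The field $v^*$ vanishes at $e$, so $\chi([v,y])=\rho(v,y)=0$ for all $y$. Thus $\chi=0$ on $\mathfrak m$. If $z\in\mathfrak v$, then $z^*$ vanishes at $e$, so at that point $A_zy^*=[z^*,y^*]=-[z,y]^*$. Thus $\chi(z)=-\operatorname{tr}_{\mathfrak m}(H\operatorname{ad}z)$. ∎

We now come to the main step. Note that $B_{\mathfrak k}$ is the Killing form of the Lie algebra $\mathfrak k$ itself, not the restriction of $B$.

**Theorem 4.2.** *If $v\in\mathfrak k$ satisfies (2), then identity (1) holds for all $x,y\in\mathfrak g$.*

*Proof.* Put $z=[x,y]_{\mathfrak v}$ and $T=\operatorname{ad}v\operatorname{ad}z$. The operator $T$ vanishes on $\mathfrak v$ and preserves $\mathfrak n$ and $\mathfrak p$. By the definition of the two Killing forms,

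$$\operatorname{tr}_{\mathfrak n}T=B_{\mathfrak k}(v,z),\qquad \operatorname{tr}_{\mathfrak n}T+\operatorname{tr}_{\mathfrak p}T=B(v,z).$$

Lemma 4.1 and (3) then give

$$\rho(x,y)=\tfrac12\operatorname{tr}_{\mathfrak n}T-\operatorname{tr}_{\mathfrak p}T=\tfrac32B_{\mathfrak k}(v,z)-B(v,z).$$

Finally $B(v,z)=B(v,[x,y])$, because $v$ is orthogonal to $\mathfrak m$. ∎

**Corollary 4.3.** *Suppose in addition that $B_{\mathfrak k}(v,\cdot)=c\,B(v,\cdot)$ on $\mathfrak k$ for some constant $c$. Then for every $t>0$ the orbit of $v/t$ satisfies $\rho=\lambda\omega$ with*
$$\lambda=t\left(\tfrac32c-1\right).$$

*Proof.* For $t=1$ the equation holds at $e$ by (1), and everywhere by invariance. Replacing $v$ with $v/t$ divides $\omega$ by $t$ and leaves $V$, $J$ and $\nabla$ unchanged, hence also $\rho$. ∎

## 5. Classical Lie algebras

Each algebra of Theorem 1.1 has a standard model consisting of block matrices

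$$\begin{pmatrix}a&b\\ b^*&d\end{pmatrix},\qquad a^*=-a,\quad d^*=-d,$$

over $\mathbf R$, $\mathbf C$ or $\mathbf H$, where the star now denotes the conjugate transpose. The block-diagonal matrices form $\mathfrak k$ and the off-diagonal ones form $\mathfrak p$ (see [K, Chapters I and VI] and [H, Chapter X, §2]).

The table below lists these models and our choice of $v\in\mathfrak k$. In the fourth row, $I$ is the real matrix of multiplication by $i$ on $\mathbf R^{2p}=\mathbf C^p$. In the fifth, $I$ is the quaternionic matrix $i1_p$.

| $\mathfrak g$ | entries | sizes of $a,d$ | further conditions | $v$ |
|---|---|---|---|---|
| $\mathfrak{su}(p,q)$ | $\mathbf C$ | $p,\ q$ | $\operatorname{tr}a+\operatorname{tr}d=0$ | $\frac{i}{p+q}\operatorname{diag}(q1_p,-p1_q)$ |
| $\mathfrak{so}^*(2\ell)$ | $\mathbf C$ | $\ell,\ \ell$ | $d=\bar a,\ b^{\mathsf T}=-b$ | $\frac i2\operatorname{diag}(1_\ell,-1_\ell)$ |
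| $\mathfrak{sp}(\ell,\mathbf R)$ | $\mathbf C$ | $\ell,\ \ell$ | $d=\bar a,\ b^{\mathsf T}=b$ | $\frac i2\operatorname{diag}(1_\ell,-1_\ell)$ |
| $\mathfrak{so}(2p,q)$ | $\mathbf R$ | $2p,\ q$ | none | $\operatorname{diag}(I,0)$ |
| $\mathfrak{sp}(p,q)$ | $\mathbf H$ | $p,\ q$ | none | $\operatorname{diag}(I,0)$ |

We also recall [H, Chapter III, §8] that the Killing forms of $\mathfrak{so}(n,\mathbf C)$ and $\mathfrak{sp}(n,\mathbf C)$, and so of their real forms, are respectively

$$(n-2)\operatorname{tr}(xy)\qquad\text{and}\qquad(2n+2)\operatorname{tr}(xy),\tag{4}$$

with traces taken on $\mathbf C^n$ and on $\mathbf C^{2n}=\mathbf H^n$. The first formula also holds for the abelian algebra $\mathfrak{so}(2)$. The ratios $c$ obtained from (4) are standard parameters in the study of homogeneous Einstein metrics [DZ].

*Proof of Theorem 1.1.* Write $v=\operatorname{diag}(v_1,v_2)$. Then $\operatorname{ad}v$ acts on $\mathfrak p$ by $b\mapsto v_1b-bv_2$. This is $ib$ in the first three rows and $Ib$ in the last two, so (2) always holds. By Lemma 2.1, $V$ is compact and $\mathfrak v$ is the centralizer of $v$ in $\mathfrak k$.

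In the first three rows $v$ is central in $\mathfrak k$. Hence $\mathfrak v=\mathfrak k$, which is $\mathfrak{su}(p)\oplus\mathfrak{su}(q)\oplus\mathbf R$ in the first row and $\mathfrak u(\ell)=\mathfrak{su}(\ell)\oplus\mathbf R$ in the next two. Corollary 4.3 applies with $c=0$, and $t=1$ gives $\lambda=-1$.

In the last two rows $\mathfrak k$ is $\mathfrak{so}(2p)\oplus\mathfrak{so}(q)$ or $\mathfrak{sp}(p)\oplus\mathfrak{sp}(q)$. The block $a$ commutes with $I$ exactly when it is a complex matrix, that is, when $a\in\mathfrak u(p)$. Hence $\mathfrak v$ is $\mathfrak u(p)\oplus\mathfrak{so}(q)$ or $\mathfrak u(p)\oplus\mathfrak{sp}(q)$, as required.

Here $v$ lies in the first ideal of $\mathfrak k$. For $z=\operatorname{diag}(a,d)$, the number $B_{\mathfrak k}(v,z)$ is therefore the Killing form of that ideal evaluated on $I$ and $a$. Since $\operatorname{tr}(vz)=\operatorname{tr}(Ia)$, formulas (4) show that Corollary 4.3 applies with

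$$c=\frac{2p-2}{2p+q-2}\qquad\text{and}\qquad c=\frac{2p+2}{2p+2q+2},$$

respectively. Taking for $t$ the denominator, which is positive, we obtain

$$\lambda=3(p-1)-(2p+q-2)=p-q-1$$

for $\mathfrak{so}(2p,q)$, and

$$\lambda=3(p+1)-(2p+2q+2)=p-2q+1$$

for $\mathfrak{sp}(p,q)$. ∎
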